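\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\e{{\bf e}}
\def\eps{\varepsilon}
\def\pd{\partial}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\title{Polynomial Solutions of the Evolution Equation\\ for Associative 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper finds all solutions $F(y_1,y_2,t)\in\R^7$ of
\begin{equation}\label{ev}
\frac{\pd F}{\pd t}=\frac{\pd F}{\pd y_1}\times\frac{\pd F}{\pd y_2}
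\end{equation}
which are polynomial, of any degree, in $y=(y_1,y_2)$. The image of a solution is an associative 3-fold wherever $F$ is an immersion.

Solutions of degree two were introduced by Lotay \cite{Lot}, following Joyce's work \cite{Joy1,Joy2} on special Lagrangian (SL) 3-folds in $\C^3$. They give a 14-dimensional family of associative 3-folds. The main result of Lotay's paper, \cite[Theorem 5.6]{Lot}, is an explicit formula for a 12-dimensional subfamily, on which the quadratic part of $F$ is trigonometric in $t$. In general this part is elliptic, and the equations for the lower order terms were left unsolved. We remove both the trigonometric hypothesis and the restriction on the degree. Equation \eqref{ev} also occurs in physics, as the self-duality equation for membranes in seven dimensions \cite{CFZ,FL}.

After fixing conventions in \S\ref{s2}, we recall in \S\ref{s3} what is needed from \cite{Joy2,Lot}. In \S\ref{s4} we prove the result on which the classification rests: the components of any polynomial solution generate a \emph{finite-dimensional} Lie algebra under the Poisson bracket (Theorem \ref{finite}). Such algebras are the source of the known constructions \cite[\S4]{Joy2}, and the theorem says that there is no other way for a solution to remain polynomial.

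In \S\ref{s5} we solve the equations for the whole 14-dimensional family, in terms of elliptic functions and their integrals. We then decide which members are closed and which are periodic, under one open and dense hypothesis on the quadratic part (Theorem \ref{closed}). The answer involves a quadratic form $\kappa$, which measures a drift in the seventh direction and so has no SL counterpart. It shows that the generic member is a properly immersed $\R^3$, invariant under a screw motion and with quartic volume growth. It also shows that the periodicity theorem \cite[Theorem 5.7]{Lot} needs the extra hypothesis $\kappa=0$. We go on to obtain a 10-dimensional family of properly \emph{embedded} associative copies of $\R^3$ (Theorem \ref{embedded}). Whether almost every member of the full family is embedded is a question we leave open.

Finally, in \S\ref{s6}, we write down the ruled solutions of arbitrary degree and assemble the complete list of polynomial solutions (Theorem \ref{main}).

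\section{$\mathrm G_2$ and Associative 3-folds}\label{s2}

We write $\R^7=\R\oplus\C^3$, with coordinates $(x_0,z_1,z_2,z_3)$, Euclidean inner product $\langle\,,\rangle$ and $\e=(1,0,0,0)$. Let $\omega$ and $\Omega$ be the standard K\"ahler and holomorphic volume forms on $\C^3$. The group $\mathrm G_2$ is the stabiliser of $\varphi=dx_0\wedge\omega+\Re\Omega$. It acts transitively on the unit sphere, and the stabiliser of $\e$ is $\mathrm{SU}(3)$.

The cross product is defined by $\langle a\times b,c\rangle=\varphi(a,b,c)$. For $a,b\in\R$ and $v,w\in\C^3$,
\begin{equation}\label{cross}
(a,v)\times(b,w)=\big(\Im(\bar v\cdot w),\ iaw-ibv+\bar v\times_{\C}\bar w\big),
\end{equation}
where $\cdot$ and $\times_\C$ are the complex bilinear scalar and vector products. For $a,b\in\R^7$ we have
\begin{equation}\label{double}
a\times(a\times b)=-|a|^2b+\langle a,b\rangle a.
\end{equation}

\begin{dfn}
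An oriented 3-fold in $\R^7$ is \emph{associative} if $\varphi$ restricts to its volume form. An associative 3-fold in $\{0\}\times\C^3$ is \emph{special Lagrangian}.
\end{dfn}

Associative 3-folds minimise volume, and $a,b,a\times b$ span an associative 3-plane whenever $a,b$ are independent; see \cite[Chapter IV]{HL}. Thus a solution of \eqref{ev} is an immersion exactly where $F_{y_1},F_{y_2}$ are independent, and there it is associative, with volume density $|F_t|^2$.

Let $\{f,g\}=f_{y_1}g_{y_2}-f_{y_2}g_{y_1}$. In an orthonormal basis $\e_a$ of $\R^7$, equation \eqref{ev} reads
\begin{equation}\label{nahm}
F_t=\tfrac12\textstyle\sum_{a,b}\{F^a,F^b\}\,\e_a\times\e_b.
\end{equation}
Throughout, $(j,l,m)$ is a cyclic permutation of $(1,2,3)$. Writing $F=(F_0,F_1,F_2,F_3)\in\R\oplus\C^3$, the equation becomes
\begin{equation}\label{split}
\pd_tF_0=\frac1{2i}\sum_j\{\bar F_j,F_j\},\qquad
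\pd_tF_j=i\{F_0,F_j\}+\overline{\{F_l,F_m\}}.
\end{equation}

\begin{dfn}
A \emph{polynomial solution} is a solution of \eqref{ev} which is a polynomial in $y$ whose finitely many coefficients are differentiable functions on an open interval. Two solutions are \emph{equivalent} if they are related by $\mathrm G_2\ltimes\R^7$, translation in $t$, and the rescalings $F\mapsto cF(y,ct)$. A \emph{canonical pair} is a pair of real polynomials $X,Y$ with $\{X,Y\}=1$.
\end{dfn}

The coefficients of a polynomial solution satisfy a polynomial system of ordinary differential equations, so they are real analytic. If $G$ solves \eqref{ev} and $X,Y$ is a canonical pair, then $G(X,Y,t)$ is again a solution, whose image is contained in that of $G$.

\section{The Quadratic Evolution Equation}\label{s3}

This section reviews material from \cite[\S9]{Joy2} and \cite[\S5]{Lot}, in notation suited to our purposes. Put $(\eps_1,\eps_2,\eps_3)=(1,-1,-1)$ and
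\[
h_1=\tfrac12(y_1^2+y_2^2),\qquad h_2=\tfrac12(y_1^2-y_2^2),\qquad h_3=y_1y_2,
\]
so that $\{h_l,h_m\}=2\eps_jh_j$. A solution of degree two has quadratic part $Q=\sum h_j{\bf w}_j(t)$, which is itself a solution. We call it \emph{nondegenerate} if ${\bf w}_1,{\bf w}_2,{\bf w}_3$ are independent at some time.

\begin{prop}\label{normal}
After a change of $y$ by $\mathrm{SL}(2,\R)$, a nondegenerate quadratic solution is equivalent to one of the form
\begin{equation}\label{F}
F_0=y_1\tilde x-y_2x+z,\qquad
F_j=\tfrac12u_jh_j+p_j\frac{\pd h_j}{\pd y_1}+q_j\frac{\pd h_j}{\pd y_2}+r_j,
\end{equation}
where $x,\tilde x,z$ are real and $u_j,p_j,q_j,r_j$ are complex functions of $t$, and $u_1u_2u_3\not\equiv0$. Such a map solves \eqref{ev} if and only if
\begin{equation}\label{u}
u_j'=\eps_j\bar u_l\bar u_m,
\end{equation}
both $(x,p)$ and $(\tilde x,q)$ solve the linear system
\begin{equation}\label{lin}
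2x'=\Im\textstyle\sum\eps_j\bar u_jp_j,\qquad
2p_j'=ixu_j+\eps_j\overline{(u_lp_m+u_mp_l)},
\end{equation}
and
\begin{align}
z'&=B(p,q):=\Im\textstyle\sum\eps_j\bar p_jq_j,\label{z}\\
\begin{split}
r_1'&=i(xp_1+\tilde xq_1)+\overline{p_2p_3}+\overline{q_2q_3},\\
r_2'&=i(xp_2-\tilde xq_2)-\overline{p_3p_1}+\overline{q_3q_1},\\
r_3'&=i(xq_3+\tilde xp_3)-\overline{p_1q_2}-\overline{p_2q_1}.
\end{split}\label{r}
\end{align}
\end{prop}

\begin{proof}
Fix a time at which the ${\bf w}_j$ are independent. The group $\mathrm{SL}(2,\R)$ acts on the span of the $h_j$ through the identity component of $\mathrm{SO}(1,2)$, so we may make the ${\bf w}_j$ orthogonal. Some unit vector is orthogonal to the six vectors ${\bf w}_j$, ${\bf w}_l\times{\bf w}_m$, and we move it to $\e$ by $\mathrm G_2$. The ${\bf w}_j$ are then Hermitian orthogonal in $\C^3$, and $\mathrm{SU}(3)$ takes them into the coordinate axes. This form of $Q$ persists by uniqueness, since it reduces the equation for $Q$ to \eqref{u}. The other equations follow by substituting \eqref{F} in \eqref{split}.
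\end{proof}

Define
\[
\rho_j=\eps_j|u_j|^2,\qquad P=\tfrac13\textstyle\sum\rho_j,\qquad c_j=P-\rho_j,\qquad u_1u_2u_3=R+iA.
\]
By \eqref{u}, $A$ and the $c_j$ are constant, $\sum c_j=0$, and
\[
P'=2R,\qquad R'=\textstyle\sum\rho_l\rho_m,\qquad R^2=\prod(P-c_j)-A^2.
\]
We shall also use the following consequences of \eqref{u}:
\begin{equation}\label{ids}
\begin{gathered}
\eps_j\bar u_l\bar u_m'=\rho_lu_j,\qquad \eps_j\bar u_m\bar u_l'=\rho_mu_j,\qquad u_j''=(2P+c_j)u_j,\\
\eps_j\bar u_ju_j'=R-iA,\qquad \rho_ju_j'=(R-iA)u_j,\qquad \eps_j|u_j'|^2=\rho_l\rho_m.
\end{gathered}
\end{equation}
Rotating $y$ through $\pi/4$ if necessary, we may take $c_1<c_2\le c_3$. The cubic $\prod(P-c_j)-A^2$ has real roots $\gamma_1\le\gamma_2\le\gamma_3$. They equal the $c_j$ if $A=0$, and otherwise $c_1<\gamma_1\le\gamma_2<c_2\le c_3<\gamma_3$. Put
\[
\sigma^2=\gamma_3-\gamma_1,\qquad k^2=(\gamma_2-\gamma_1)/\sigma^2,\qquad k'=\sqrt{1-k^2}.
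\]
Jacobi elliptic functions will have argument $\sigma t$ and modulus $k$. The next result is \cite[Theorem 9.3]{Joy2}.

\begin{prop}\label{joyce}
Solutions of \eqref{u} exist for all $t$. After a translation in $t$,
\[
P=\gamma_1+\sigma^2k^2\sn^2=\sigma^2\big(\tfrac13(2-k^2)-\dn^2\big).
\]
If $A\ne0$, then $k<1$ and $u_j=|\rho_j|^{1/2}e^{i\theta_j}$ with $\theta_j'=-A/\rho_j$. If $A=0$, then $k>0$ and, up to diagonal elements of $\mathrm{SU}(3)$, $u=(\sigma k\sn,\sigma k\cn,\sigma\dn)$.
\end{prop}

The case solved in \cite[Theorem 5.6]{Lot} is $k=0$. Then $P=-\sigma^2/3$ and $u_j'=ia_ju_j$, where $a_j=-A/\rho_j$. From \eqref{ids} we get $\rho_j=a_j^2-\sigma^2$, and
\begin{equation}\label{aj}
\textstyle\sum a_j=0,\qquad \sum a_j^2=2\sigma^2,\qquad a_j^3=\sigma^2a_j-A.
\end{equation}

\section{Polynomial Solutions and Poisson Algebras}\label{s4}

If the components of $F$ at one time lie in a finite-dimensional Lie algebra $\g$ of polynomials, then \eqref{nahm} is an ordinary differential equation on $\g\otimes\R^7$, and we obtain a polynomial solution. This is the mechanism behind \cite[\S4]{Joy2} and \cite[Theorem 5.2]{Lot}. We prove the converse.

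\begin{thm}\label{finite}
Let $F$ be a polynomial solution, and let $d$ be the largest degree of $F(\,\cdot\,,t)$. Then the components of all the maps $F(\,\cdot\,,t)$ lie in a single Lie subalgebra of $(\R[y_1,y_2],\{\,,\})$ whose elements have degree at most $d$.
\end{thm}

The idea is to turn \eqref{ev} into an evolution equation along the Hamiltonian flow of a component of top degree. In that form it preserves growth at infinity.

\begin{proof}
We may assume that $d\geq1$ and that the degree $d$ is attained at $t=0$. Choose a unit vector ${\bf n}$ such that $a=\langle F(\,\cdot\,,0),{\bf n}\rangle$ has degree $d$. Let $v\in\R^2$ be any vector for which $\alpha(r)=a(rv)$ has degree $d$ in $r$.

\emph{Step 1: formal coordinates.} Put $D=\{a,\cdot\,\}$ and, for a polynomial $f$,
\[
\hat f=\sum_{n\ge0}\frac{s^n}{n!}(D^nf)(rv)\in\R[r][[s]].
\]
Since $D$ is a derivation, $f\mapsto\hat f$ is a ring homomorphism. It satisfies $\hat f_s=\widehat{Df}$ and $\hat a=\alpha$. By the chain rule, $\hat f_r\hat g_s-\hat f_s\hat g_r=J\,\widehat{\{f,g\}}$, where $J$ is the Jacobian of $(\hat y_1,\hat y_2)$ with respect to $(r,s)$. Taking $f=a$ gives $\alpha'\hat g_s=J\hat g_s$. As $\alpha'\neq0$, the series $\hat g_s$ is nonzero for $g=y_1$ or $g=y_2$, so $J=\alpha'$. Hence, with $\pd=(\alpha')^{-1}\pd_r$,
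\begin{equation}\label{hat}
\widehat{\{f,g\}}=\pd\hat f\;\hat g_s-\hat f_s\,\pd\hat g.
\end{equation}

We work with power series in $s$ over the ring $\R[[t]]((r^{-1}))$, on which $\pd,\pd_s,\pd_t$ are commuting derivations. Let $\mathcal O_n=r^n\R[[t]][[r^{-1}]]$. Then $\pd$ maps $\mathcal O_d$ to $\mathcal O_0$. Moreover $\mathcal O_n$ is preserved by $\pd_t$, by $\int_0^tdt$ and by setting $t=0$.

\emph{Step 2: an evolution equation in $s$.} Expand $F$ in its Taylor series at $t=0$ and put $U=\pd\hat F$. By \eqref{nahm} and \eqref{hat},
\begin{equation}\label{hatev}
\hat F_t=U\times\hat F_s.
\end{equation}
At $t=0$ we have $\langle U,{\bf n}\rangle=1$ and $\langle\hat F_s,{\bf n}\rangle=0$. At $s=0$ the components of $\hat F$ lie in $\mathcal O_d$, so those of $U$ lie in $\mathcal O_0$. The coefficient of $r^0s^0t^0$ in $U$ is a nonzero \emph{real} vector. So $|U|^2$ is a unit of $\mathcal O_0$ at $s=0$, and $|U|^2$ is invertible. Put $\lambda=\langle U,\hat F_s\rangle/|U|^2$. By \eqref{double} and \eqref{hatev},
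\begin{equation}\label{Fs}
\hat F_s=\lambda U-|U|^{-2}\,U\times\hat F_t.
\end{equation}

It remains to express $\lambda$ without $s$-derivatives. By \eqref{hatev}, $\langle\hat F_t,U\rangle=0=\langle\hat F_t,\hat F_s\rangle$. Applying $\pd_s$ to the first identity and $\pd$ to the second gives $\langle\hat F_{st},U\rangle=\langle U_t,\hat F_s\rangle$. Therefore
\[
\pd_t(\lambda|U|^2)=2\langle U_t,\hat F_s\rangle=\lambda\,\pd_t|U|^2-2|U|^{-2}\varphi(U,\hat F_t,U_t).
\]
The value of $\lambda$ at $t=0$ is found by pairing \eqref{Fs} with ${\bf n}$. Thus
\begin{equation}\label{lambda}
\lambda=\frac{\varphi(U,\hat F_t,{\bf n})}{|U|^2}\bigg|_{t=0}-2\int_0^t\frac{\varphi(U,\hat F_t,U_t)}{|U|^4}\,dt.
\end{equation}

\emph{Step 3: growth.} Suppose that the coefficients of $s^0,\dots,s^n$ in $\hat F$ have components in $\mathcal O_d$, as they do for $n=0$. The corresponding coefficients of $U$, $U_t$ and $|U|^{-2}$ then lie in $\mathcal O_0$, and those of $\hat F_t$ in $\mathcal O_d$. By \eqref{lambda} and \eqref{Fs}, those of $\lambda$ and $\hat F_s$ lie in $\mathcal O_d$. This includes the coefficient of $s^{n+1}$ in $\hat F$. By induction, all components of $\hat F$ lie in $\mathcal O_d[[s]]$.

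The real polynomials $f$ with $\hat f\in\mathcal O_d[[s]]$ form a Lie algebra, by \eqref{hat}. So they include the Lie algebra $\g$ generated by $1$ and the components of $F(\,\cdot\,,0)$. Setting $s=0$, we see that $f(rv)$ has degree at most $d$ in $r$ for every $f\in\g$. This holds for a dense set of $v$, so $\deg f\le d$.

Finally, differentiating \eqref{nahm} repeatedly shows that all $t$-derivatives of $F$ at $t=0$ lie in $\g\otimes\R^7$. By analyticity, so does $F(\,\cdot\,,t)$ for every $t$.
\end{proof}

It would not be enough to assume that the components of $F$ stay in a finite-dimensional space of functions. The solution
\[
F=y_1\big(0,e^{i(y_2+3t)},e^{i(y_2-3t)},e^{-2iy_2}\big)
\]
has that property, but its components generate an infinite-dimensional algebra.

We next list the algebras that can occur. The list is parallel to the local classification of Lie algebras of Hamiltonian vector fields on the plane \cite{BBHLS}, and to that of subalgebras of the Weyl algebra \cite{RST}, where centralisers are used in the same way. We include a proof because we need polynomial normal forms. We use the theorem of Nowicki and Nagata \cite{NN} that, over a field $\mathbb K$ of characteristic zero, the kernel of a nonzero derivation of $\mathbb K[y_1,y_2]$ is $\mathbb K[X]$ for some polynomial $X$. In particular, the centraliser of a nonconstant polynomial is abelian.

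\begin{prop}\label{algebras}
Let $\g$ be a nonabelian finite-dimensional Lie subalgebra of $\R[y_1,y_2]$ containing $1$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $\g$ consists of polynomials of degree at most two in a canonical pair;
\item[\rm(ii)] $\g$ is spanned by $1,H_1,H_2,H_3$, where $\{H_l,H_m\}=2\eps_jH_j$ and $\sum\eps_jH_j^2$ is constant;
\item[\rm(iii)] $\g\subseteq\R XY\oplus\R Y\oplus\R[X]$ for a canonical pair $X,Y$;
\item[\rm(iv)] $\g\subseteq\R f\oplus\R[X]$, where $\{X,f\}$ is a nonzero affine function of $X$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\g/\R$ is semisimple, so that $\g=\mathfrak s\oplus\R$. If $\mathfrak s\otimes\C$ had rank at least two, a nonzero element of a Cartan subalgebra would commute with a pair of opposite root vectors. These do not commute with each other, which is a contradiction. So $\mathfrak s$ is $\mathfrak{so}(3)$ or $\mathfrak{sl}(2,\R)$. Its Casimir polynomial commutes with $\mathfrak s$ and is therefore constant. For $\mathfrak{so}(3)$ this would make the elements of $\mathfrak s$ bounded, so we are in case (ii).

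Otherwise $\g$ has an ideal $\mathfrak a\supsetneq\R$ with $\{\mathfrak a,\mathfrak a\}\subseteq\R$. If $\mathfrak a$ is nonabelian it contains a canonical pair $X,Y$. In the local coordinates $(X,Y)$ we have $f_X=\{f,Y\}$ and $f_Y=\{X,f\}$. These are constant for $f\in\mathfrak a$, so $\mathfrak a$ is spanned by $1,X,Y$. They lie in $\mathfrak a$ for $f\in\g$, so (i) holds.

If $\mathfrak a$ is abelian, then $\mathfrak a\subseteq\R[X]$, where $\R[X]$ is the centraliser of a nonconstant element of $\mathfrak a$ and hence of $X$. Let $a(X)\in\mathfrak a$ have maximal degree in $X$. For $f\in\g$ we have $a'(X)\{X,f\}\in\mathfrak a$. So $\{X,f\}$ commutes with $X$ and lies in $\R[X]$, and it is affine by the maximality of the degree. The linear map $f\mapsto\{X,f\}$ on $\g$ has kernel $\g\cap\R[X]$, and it is nonzero since $\g$ is nonabelian. If it has rank one we get (iv). If it has rank two, there are $Y,Z\in\g$ with $\{X,Y\}=1$ and $\{X,Z\}=X$. Then $Z-XY\in\R[X]$, and (iii) holds.
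\end{proof}

\section{The Quadratic Family}\label{s5}

Throughout this section $u$ is a solution of \eqref{u} as in Proposition \ref{joyce}, $F$ is given by \eqref{F}, and $M$ is the image of $F$.

\subsection{Solving the equations}

Let $\mathcal L$ be the 7-dimensional real vector space of solutions of \eqref{lin}. Lotay observed that $x$ satisfies a second order equation \cite[\S5.2]{Lot}. In our notation it is
\begin{equation}\label{lame}
\xi''=\tfrac34P\xi.
\end{equation}
This is Lam\'e's equation of index $\frac12$, in the case for which Brioschi and Halphen found algebraic solutions; see \cite{Mai}. Let $\mathcal E$ be its space of real solutions. The Wronskian $[\xi,\eta]=\xi\eta'-\xi'\eta$ of two solutions is constant. For $k<1$ put $T=2K(k)/\sigma$, where $K$ is the complete elliptic integral of the first kind, so that $P(t+T)=P(t)$.

\begin{lem}\label{Xi}
If $k<1$, then $\mathcal E$ is spanned by the real and imaginary parts of $\Xi=(\cn+ik'\sn)^{1/2}$, and $\xi(t+2T)=-\xi(t)$ for all $\xi\in\mathcal E$. If $k=1$, it is spanned by $(\cosh\sigma t)^{-1/2}$ and $(\cosh\sigma t)^{-1/2}\sinh\sigma t$.
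\end{lem}

\begin{proof}
Let a dot denote the derivative with respect to $\sigma t$, and put $\delta=\dn$. For $k<1$ we have $|\Xi|^2=\delta>0$ and $\dot\Xi/\Xi=(\dot\delta+ik')/2\delta$. Using $\dot\delta^2=(1-\delta^2)(\delta^2-k'^2)$,
\[
\frac{\ddot\Xi}{\Xi}=\frac{\ddot\delta}{2\delta}-\frac{\dot\delta^2+k'^2}{4\delta^2}=\frac{2-k^2-3\delta^2}{4}=\frac{3P}{4\sigma^2}.
\]
The argument of $\cn+ik'\sn$ increases by $\pi$ over an interval of length $T$, so $\Xi(t+T)=i\,\Xi(t)$. The case $k=1$ is checked by differentiation.
\end{proof}

The whole of \eqref{lin} can be solved in terms of three elements of $\mathcal E$.

\begin{thm}\label{linear}
Let $\xi_1,\xi_2,\xi_3,\eta\in\mathcal E$ with $\sum\xi_j=0$, and let $f$ be a real function with $f'=-2P\eta'-\frac32R\eta$. Then
\begin{equation}\label{sol}
\begin{split}
x&=\textstyle\sum c_j\xi_j-3A\eta,\\
p_j&=i(\xi_ju_j'-2\xi_j'u_j)+2\eta'u_j'+(f-c_j\eta)u_j
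\end{split}
\end{equation}
solves \eqref{lin}. If $0<k<1$, every solution has this form in exactly one way.

If $k=0$, every solution is uniquely the sum of one of the form \eqref{sol} with $\eta=0$ and one of the form
\begin{equation}\label{zeta}
x=0,\quad p_j=\Big(ia_j^2\zeta-\tfrac23a_j\zeta'+\tfrac{2A}{9\sigma^2}\zeta'\Big)u_j,\quad\text{where }\zeta''=-\tfrac94\sigma^2\zeta,\ \ \zeta\text{ real}.
\end{equation}
If $k=1$, then $\mathcal L$ is spanned by \eqref{sol} and the two solutions with $x=0$ and
\begin{equation}\label{hyp}
p=(\cosh\sigma t)^{1/2}(0,1,-1),\qquad p=i(\cosh\sigma t)^{-1/2}(2,\sinh\sigma t,\sinh\sigma t).
\end{equation}
\end{thm}

\begin{proof}
If $p_j=\alpha_ju_j+\beta_ju_j'$ for complex functions $\alpha_j,\beta_j$, then \eqref{ids} gives
\begin{align}
2p_j'-\eps_j\overline{(u_lp_m+u_mp_l)}
&=\big(2\alpha_j'+2(2P+c_j)\beta_j-\rho_l\bar\beta_m-\rho_m\bar\beta_l\big)u_j\notag\\
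&\qquad+\big(2\alpha_j+2\beta_j'-\bar\alpha_l-\bar\alpha_m\big)u_j',\label{op1}\\
\textstyle\sum\eps_j\bar u_jp_j&=\textstyle\sum\rho_j\alpha_j+(R-iA)\sum\beta_j.\label{op2}
\end{align}
First take $\alpha_j=-2i\xi_j'$ and $\beta_j=i\xi_j$. The coefficient of $u_j'$ in \eqref{op1} vanishes, and that of $u_j$ is
\[
i(2c_j\xi_j-c_l\xi_m-c_m\xi_l)=i\textstyle\sum_nc_n\xi_n,
\]
because the $c_n$ and the $\xi_n$ both sum to zero. The imaginary part of \eqref{op2} is $2\sum c_j\xi_j'$. So \eqref{lin} holds with $x=\sum c_j\xi_j$.

Next take $\alpha_j=f-c_j\eta$ and $\beta_j=2\eta'$. Then \eqref{op1} equals
\[
(2f'+4P\eta')u_j+3\eta\rho_ju_j'=(2f'+4P\eta'+3R\eta-3iA\eta)u_j=-3iA\eta u_j,
\]
and the imaginary part of \eqref{op2} is $-6A\eta'$. So \eqref{lin} holds with $x=-3A\eta$. This proves the first assertion.

The data in \eqref{sol} form a space of dimension $4+2+1=7$. For $0<k<1$ it therefore suffices to show that they vanish if $x(0)=0$ and $p(0)=0$. In the following computations all functions are evaluated at $t=0$, where $R=0$.

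Suppose that $A\ne0$. Multiplying $p_j=0$ by $\eps_j\bar u_j$ gives
\[
\rho_j\xi_j'+A\eta'=0,\qquad \rho_j(b+\rho_j\eta)+A\xi_j=0,\qquad\text{where }b=f-P\eta.
\]
The elementary symmetric functions of the $\rho_j$ are $s_1=3\gamma_1$, $s_2=\sigma^4k^2$ and $s_3=A^2$. Since $\sum\xi_j'=0$ and $s_2\neq0$, the first equations give $\eta'=\xi_j'=0$. By the second, the conditions $\sum\xi_j=0$ and $x=0$ become
\[
s_1b+(s_1^2-2s_2)\eta=0,\qquad (s_1^2-2s_2)b+s_1(s_1^2-3s_2)\eta=0.
\]
The determinant is $s_2(s_1^2-4s_2)=\sigma^8k^2k'^4\ne0$. Hence $b=\eta=\xi_j=0$.

Suppose that $A=0$. Then
\[
p_1=\sigma^2k(2\eta'+i\xi_1),\qquad p_j=(f-c_j\eta-2i\xi_j')u_j\ \ (j=2,3),\qquad x=\textstyle\sum c_j\xi_j,
\]
with $u_2,u_3>0$. If $k<1$ then $c_2\ne c_3$, and these equations determine the data. If $k=1$, the values obtained fill out the subspace defined by $\Re p_2=\Re p_3$ and $x=-\Im p_1$. Substitution shows that \eqref{hyp} are solutions, and their initial values span a complement to this subspace.

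Finally let $k=0$. With $p_j=(b_j+id_j)u_j$ and $b_j,d_j$ real, \eqref{lin} becomes
\begin{equation}\label{const}
2x'=\textstyle\sum\rho_jd_j,\quad 2b_j'=a_j(d_j+\sum_n d_n),\quad 2d_j'=x+a_j(\sum_n b_n-3b_j).
\end{equation}
By \eqref{aj} and $\rho_ja_j=-A$, formula \eqref{zeta} gives a 2-dimensional space of solutions, with frequency $3\sigma/2$. The $\xi_j$ give a 4-dimensional space with frequency $\sigma/2$, since $b_j=-a_j\xi_j$ for them. The constant $f$ gives the remaining solution.
\end{proof}

We turn to $z$. Denote the data for $(\tilde x,q)$ by $\tilde\xi_j,\tilde\eta,\tilde f,\tilde\zeta$. Put $\mu=\sum c_j\xi_j$ and $\nu=\sum c_j^2\xi_j$, and define $\tilde\mu,\tilde\nu$ likewise.

\begin{prop}\label{zprop}
If $(x,p)$ and $(\tilde x,q)$ have the form \eqref{sol}, then up to a constant
\[
z=\kappa_0t+\kappa_1\int_0^tP\,dt+Z,
\]
where
\begin{align*}
Z&=2(f\tilde x-\tilde fx)+P(\eta\tilde\mu-\tilde\eta\mu)+4(\eta'\tilde\mu'-\tilde\eta'\mu'),\\
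\kappa_0&=-2A\textstyle\sum[\xi_j,\tilde\xi_j]-2[\eta,\tilde\nu]-2[\nu,\tilde\eta],\\
\kappa_1&=12A[\eta,\tilde\eta]-2[\eta,\tilde\mu]-2[\mu,\tilde\eta].
\end{align*}
\end{prop}

\begin{proof}
In the notation of the previous proof, \eqref{ids} gives
\[
B(p,q)=\Im\sum_j\Big(\rho_j\bar\alpha_j\tilde\alpha_j+(R-iA)\bar\alpha_j\tilde\beta_j+(R+iA)\bar\beta_j\tilde\alpha_j+\rho_l\rho_m\bar\beta_j\tilde\beta_j\Big).
\]
We must show that $B=\kappa_0+\kappa_1P+Z'$. Both sides are bilinear and skew in the two sets of data, so there are three cases to check.

If only $\xi_j,\tilde\xi_j$ are nonzero, then $Z=0$ and $B=-2A\sum[\xi_j,\tilde\xi_j]$.

If only $\eta,f,\tilde\eta,\tilde f$ are nonzero, then $B=-6A(f\tilde\eta'-\tilde f\eta')$ and $Z=-6A(f\tilde\eta-\tilde f\eta)$. So $B-Z'=6A(f'\tilde\eta-\tilde f'\eta)=12AP[\eta,\tilde\eta]$.

If only $\eta,f,\tilde\xi_j$ are nonzero, we use the fact that $\rho_l\rho_m-c_jP-c_j^2$ is independent of $j$ to find
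\begin{align*}
B&=2f\tilde\mu'-R\eta\tilde\mu+2P(\eta\tilde\mu)'-2[\eta,\tilde\nu],\\
Z'&=2f\tilde\mu'-R\eta\tilde\mu+4P\eta\tilde\mu'.
\end{align*}
Their difference is $-2P[\eta,\tilde\mu]-2[\eta,\tilde\nu]$, as required.
\end{proof}

Proposition \ref{joyce}, Theorem \ref{linear} and Proposition \ref{zprop} give every nondegenerate quadratic solution. As in \cite[Theorem 5.6]{Lot}, the $r_j$ are obtained by integrating the known functions \eqref{r}. When $k=0$ or $1$, the integrand in \eqref{z} is elementary.

\subsection{Periodicity}

In this subsection we assume that $A\ne0$. This is an open and dense condition, and it includes the case $k=0$. We have $u_j(t+T)=e^{i\Theta_j}u_j(t)$, where
\[
\Theta_j=-A\int_0^T\frac{dt}{P-c_j}.
\]
The sum of the $\Theta_j$ is zero, because $u_1u_2u_3=R+iA$ is periodic and never real. The next lemma prevents linear growth of the $r_j$.

\begin{lem}\label{sturm}
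We have $0<|\Theta_2|,|\Theta_3|<\pi<|\Theta_1|<2\pi$.
\end{lem}

\begin{proof}
The function $\sn$ solves $\phi''=(2P+\gamma_1)\phi$ and has consecutive zeros at $0$ and $T$. The function $\phi_j=\Im(u_j/u_j(0))$ solves $\phi''=(2P+c_j)\phi$ and vanishes at $0$. As $c_1<\gamma_1<c_2\le c_3$, the Sturm comparison theorem shows that $\phi_1$ has a zero in $(0,T)$, while $\phi_2,\phi_3$ have none in $(0,T]$. Each $\theta_j$ is strictly monotone, so $|\Theta_1|>\pi$ and $0<|\Theta_2|,|\Theta_3|<\pi$. Lastly $|\Theta_1|=|\Theta_2+\Theta_3|<2\pi$.
\end{proof}

A translation of $y$ adds real constant multiples of $u$ to $p$ and $q$. So, for fixed $u$, the essential parameters form the 12-dimensional space
\[
\mathcal V=\big(\mathcal L/\R(0,u)\big)^2.
\]
By Lemma \ref{Xi}, $f'$ and $\tilde f'$ change sign under $t\mapsto t+2T$. We translate $y$ so that $f$ and $\tilde f$ do as well. By Theorem \ref{linear} we then have
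\begin{equation}\label{anti}
x(t+2T)=-x(t),\qquad p_j(t+2T)=-e^{2i\Theta_j}p_j(t),
\end{equation}
and similarly for $(\tilde x,q)$. In particular $z'$ has period $2T$. The origin of $\mathcal V$ corresponds to an SL cone.

\begin{dfn}
The \emph{drift} $\kappa$ of $F$ is the mean value of $z'$.
\end{dfn}

The drift is a quadratic form on $\mathcal V$. For $k>0$, Proposition \ref{zprop} gives
\begin{equation}\label{kappa}
\kappa=\kappa_0+\kappa_1\Big(\gamma_3-\sigma^2\frac{E(k)}{K(k)}\Big),
\end{equation}
where $E$ is the complete elliptic integral of the second kind. For $k=0$, products of terms with different frequencies have mean zero, and \eqref{zeta} contributes $\frac23\sum\rho_ja_j^3\,[\zeta,\tilde\zeta]$. So
\begin{equation}\label{kappa0}
\kappa=-2A\textstyle\sum[\xi_j,\tilde\xi_j]-\frac43A\sigma^2[\zeta,\tilde\zeta].
\end{equation}
In either case $\kappa$ is nondegenerate and indefinite on the 8-dimensional subspace of the $\xi_j,\tilde\xi_j$. Hence $\{\kappa=0\}$ is a quadric hypersurface in $\mathcal V$, of dimension 11.

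\begin{thm}\label{closed}
Let $A\ne0$ and let $F$ correspond to a nonzero point of $\mathcal V$. After a translation of $\R^7$,
\begin{equation}\label{screw}
F(-y,t+2T)=S\big(F(y,t)\big),\qquad S(x_0,z_j)=(x_0+2T\kappa,\ e^{2i\Theta_j}z_j).
\end{equation}
Exactly one of the following holds.
\begin{itemize}
\item[\rm(i)] $\kappa\ne0$. Then $F:\R^3\to\R^7$ is proper, so $M$ is closed. The volume of $\{|F|\le\Lambda\}$ lies between positive multiples of $\Lambda^4$ for large $\Lambda$.
\item[\rm(ii)] $\kappa=0$ and every $\Theta_j\in\pi\Q$. Then $F$ is periodic in $t$ and descends to a proper map on $\mathcal S^1\times\R^2$, so $M$ is closed.
\item[\rm(iii)] $\kappa=0$ and some $\Theta_j\notin\pi\Q$. Then $F$ is not periodic and $M$ is not closed.
\end{itemize}
For each $u$, the map $F$ is an immersion for almost every point of $\mathcal V$, and for almost every point of $\{\kappa=0\}$.
\end{thm}

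\begin{proof}
By \eqref{r}, \eqref{anti} and $\sum\Theta_j=0$, we have $r_j'(t+2T)=e^{2i\Theta_j}r_j'(t)$. By Lemma \ref{sturm}, $e^{2i\Theta_j}\ne1$. So we can choose the constant of integration to make $r_j(t+2T)=e^{2i\Theta_j}r_j(t)$, which gives \eqref{screw}. The functions $x,\tilde x,p,q,r$, their derivatives, and $z-\kappa t$ are then bounded, while $|u_j|$ and $|u_j'|$ are bounded above and away from zero. Thus, uniformly in $t$,
\begin{equation}\label{bounds}
F_0=\kappa t+O(1+|y|),\qquad |(F_1,F_2,F_3)|\asymp|F_t|\asymp|y|^2\ \text{ for large }|y|.
\end{equation}

(i) By \eqref{bounds}, for large $\Lambda$ the set $\{|F|\le\Lambda\}$ contains, and is contained in, sets of the form $\{|y|^2\le C\Lambda,\ |t|\le C\Lambda\}$. So $F$ is proper. Integrating the density $|F_t|^2$ gives the volume estimate.

(ii) Let $N$ be the order of $S$. Then $F$ descends to the quotient of $\R^3$ by $(y,t)\mapsto((-1)^Ny,t+2NT)$. This is an orientable plane bundle over a circle, hence $\mathcal S^1\times\R^2$, and $F$ is proper on it by \eqref{bounds}.

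(iii) If $F$ were periodic then $M$ would be closed, by \eqref{bounds}. So suppose that $M$ is closed. It is then invariant under the closure of the infinite group generated by $S$. This closure contains a one-parameter group $\exp(sW)$, with $W=\mathrm{diag}(iw_1,iw_2,iw_3)\ne0$ and $\sum w_j=0$. Since $M$ has Hausdorff dimension at most three, the map $(s,y,t)\mapsto\exp(sW)F(y,t)$ nowhere has rank four. That is,
\begin{equation}\label{wedge}
WF\wedge F_{y_1}\wedge F_{y_2}\wedge F_t\equiv0.
\end{equation}
Let $\Pi=\R u_1\oplus\R u_2\oplus\R u_3\subset\C^3$. For $y\ne0$, the vectors $Q_{y_1},Q_{y_2}$ are independent and lie in $\Pi$. The projection of $Q_t$ to $i\Pi$ has components $-iAQ_j/\rho_j$, and $WQ\in i\Pi$ has components $iw_jQ_j$. The terms of top degree in \eqref{wedge} therefore force $(w_j)$ to be proportional to $(1/\rho_j(t))$ for every $t$. Hence $\sum1/\rho_j\equiv0$, so $P''\equiv0$ and $k=0$. Rescaling $W$, we may take $w_j=a_j$, so that $WQ=Q_t$.

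Now $F_t-WF$ has degree at most one in $y$, and we may substitute it for $WF$ in \eqref{wedge}. By the terms of top degree, its linear part lies in the span of $Q_{y_1},Q_{y_2},Q_t$. Write $p_j=(b_j+id_j)u_j$ and $q_j=(\tilde b_j+i\tilde d_j)u_j$, and project to $i\Pi$. We find that the linear forms
\[
\ell_j=d_j'\,\pd h_j/\pd y_1+\tilde d_j'\,\pd h_j/\pd y_2
\]
are such that $\ell_j/(a_jh_j)$ is independent of $j$. The $h_j$ are pairwise coprime quadratics, so $\ell_j=0$. Thus the $d_j$ are constant, and they vanish by \eqref{anti}. By \eqref{const} and \eqref{anti}, the $b_j$ and $x$ vanish too. The same argument gives $(\tilde x,q)=0$. This contradicts the choice of a nonzero point of $\mathcal V$.

For the last statement, suppose that $F$ is not an immersion at $(y,t)$, and translate $y$ to $0$. The pair $(F_{y_1},F_{y_2})(0,t)\in\R^{14}$ determines $(x,p,\tilde x,q)$, and it has the form $({\bf v}\cos\theta,{\bf v}\sin\theta)$. So the exceptional points of $\mathcal V$ lie in a smooth image of the 9-manifold of triples $(t,\theta,{\bf v})$. Such a set has measure zero in dimensions 11 and 12.
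\end{proof}

Joyce showed that the $\Theta_j$ are all rational multiples of $\pi$ for a dense set of solutions $u$ \cite[\S5.5]{Joy1}. Each of these gives an 11-dimensional quadric of periodic solutions, almost all of them immersions of $\mathcal S^1\times\R^2$.

The periodicity theorem \cite[Theorem 5.7]{Lot} concerns the case $k=0$ with $\Theta_j=\pi a_j/\sigma\in\pi\Q$. The argument there excludes linear terms from the $r_j$, but not from $z$. By \eqref{kappa0}, $z$ does have a linear term for generic parameters; for instance, take $\xi_j=\tilde\xi_j=0$, $\zeta=\cos\frac32\sigma t$ and $\tilde\zeta=\sin\frac32\sigma t$. So $F$ is periodic, as asserted there, precisely on the hypersurface $\kappa=0$. The other members fall under case (i).

\subsection{Embedded examples}

We now allow any value of $A$. By Theorem \ref{linear}, $x\in\mathcal E$ for every solution of \eqref{lin}. So $x\equiv0$ if and only if $x(0)=0$ and $B(u,p)(0)=0$. These solutions form a 5-dimensional subspace $\mathcal L_0$ of $\mathcal L$. Since $B$ is a symplectic form on $\C^3$, its value at $t=0$ induces a symplectic form on $\mathcal L_0/\R(0,u)$.

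\begin{thm}\label{embedded}
Let $x=\tilde x=0$. Then $\kappa=B(p,q)$ is constant. If $\kappa\ne0$, then $F$ is a proper embedding of $\R^3$ in $\R^7$ with associative image. If in addition $A\ne0$, this image lies in no affine hyperplane, and in particular is not special Lagrangian.
\end{thm}

\begin{proof}
Let $\Sigma$ be the sum of $u_ap_bq_c$ over all permutations $(a,b,c)$ of $(1,2,3)$. By \eqref{lin}, $2B(p,q)'=\Im(\Sigma+\bar\Sigma)=0$. Hence $F_0=\kappa t+z(0)$.

Let $\kappa\ne0$. Then $F_t$ never vanishes, so $F_{y_1},F_{y_2}$ are independent everywhere and $F$ is an immersion. If $F(y,t)=F(y^*,t^*)$, then $t=t^*$ by comparing $F_0$. As $F$ is quadratic in $y$,
\[
0=F(y,t)-F(y^*,t)=dF|_{((y+y^*)/2,\,t)}(y-y^*,0),
\]
and so $y=y^*$.

At most one $u_j$ vanishes at any time, and at most one $h_j$ vanishes at any $y\ne0$. So $|Q|\ge c|y|^2$, with $c>0$, on each bounded interval of time. Since $F_0$ controls $t$, the map $F$ is proper.

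A linear function which is constant on $M$ annihilates every ${\bf w}_j(t)$. If $A\ne0$ these vectors span $\C^3$, so the function is a multiple of $x_0$. But $F_0$ is not constant.
\end{proof}

We count parameters as in \cite{Lot}. There are three for $u$, namely $c_1,c_2,A$, and eight for $(\mathcal L_0/\R(0,u))^2$. One is removed by the reparametrisation $F(cy,c^2t)$. So Theorem \ref{embedded} gives a 10-dimensional family. Joyce's 9-dimensional family of SL 3-folds \cite{Joy2} is its limit at $\kappa=0$.

\begin{ex}
Take $u=(ie^{-2it},\sqrt2e^{it},\sqrt2e^{it})$, for which $A=2$ and $\sigma=\sqrt3$. Put $\tau=\sqrt3\,t/2$ and
\[
b_1=\cos\tau-i\sqrt3\sin\tau,\qquad b_2=\sin\tau+i\sqrt3\cos\tau.
\]
The choice $\xi_3=-\xi_2=\cos\tau$, $\tilde\xi_3=-\tilde\xi_2=\sin\tau$, with all other data zero, gives the proper associative embedding
\begin{align*}
F_0&=-4\sqrt3\,t,& F_2&=\sqrt2e^{it}\big(\tfrac14(y_1^2-y_2^2)+b_1y_1-b_2y_2\big),\\
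F_1&=ie^{-2it}\big(\tfrac14|y|^2+2\big),& F_3&=\sqrt2e^{it}\big(\tfrac12y_1y_2-b_2y_1-b_1y_2\big).
\end{align*}
\end{ex}

\section{Ruled Associative 3-folds and the Classification}\label{s6}

\subsection{The ruled solutions}

Case (iii) of Proposition \ref{algebras} leads to solutions of the form
\begin{equation}\label{ruled}
F=(Y+\ell)\,(X,e^{it},0,0)+(m,\ ie^{it}n,\ G_2,\ G_3),
\end{equation}
where $\ell,m,n$ are real and $G_2,G_3$ are complex polynomials in $X$, depending on $t$. These 3-folds are ruled by lines parallel to a fixed associative 3-plane. Their SL analogues are in \cite[\S12]{Joy2}. Associative 3-folds with rulings of this kind also arise from the bundle constructions of \cite{IKM,KL}, and what we need here is only to single out the polynomial ones. Put
\[
\alpha_\pm=\big(X\pm\sqrt{1+X^2}\big)e^{-it}.
\]

\begin{prop}\label{ruledprop}
The polynomial solutions of the form \eqref{ruled} are exactly those given by
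\begin{align*}
G_2&=g(\alpha_+)+g(\alpha_-),& \bar G_3&=-i\big(h(\alpha_+)+h(\alpha_-)\big),\\
m&=\Re\big(\chi(\alpha_+)+\chi(\alpha_-)\big),& n&=-\frac{\Im\big(\chi(\alpha_+)-\chi(\alpha_-)\big)}{\sqrt{1+X^2}},
\end{align*}
and $\ell_t=(Xn)_X$. Here $\chi$ is a complex polynomial, and $h,g$ are primitives of $\psi(w)$ and $w\psi(w)$ for a Laurent polynomial $\psi$. Logarithms are interpreted by $\log\alpha_++\log\alpha_-=-2it$.
\end{prop}

\begin{proof}
By \eqref{cross}, the equation $F_t=F_X\times F_Y$ is equivalent to
\begin{gather}
(\pd_t+iX\pd_X)G_2=e^{-it}\pd_X\bar G_3,\qquad(\pd_t+iX\pd_X)G_3=-e^{-it}\pd_X\bar G_2,\label{G}\\
m_t=-(1+X^2)n_X-Xn,\qquad n_t=m_X,\label{mn}
\end{gather}
together with $\ell_t=(Xn)_X$. Let $\varrho=\pm\sqrt{1+X^2}$ and $\alpha=(X+\varrho)e^{-it}$. Then $\alpha_t=-i\alpha$, $\alpha_X=\alpha/\varrho$ and $(\varrho+X)(\varrho-X)=1$. It follows that $G_2=g(\alpha)$, $\bar G_3=-ih(\alpha)$ solves \eqref{G}. Also \eqref{mn} says that $m-i\varrho n$ is annihilated by $\pd_t+i\varrho\,\pd_X$, as $\chi(\alpha)$ is. Adding the solutions for the two signs of $\varrho$ gives the stated formulae. They are polynomial in $X$, because $\alpha_+^N+\alpha_-^N$ is a polynomial of degree $|N|$ for $N\in\Z$, and $(\alpha_+^N-\alpha_-^N)/\sqrt{1+X^2}$ is one of degree $N-1$ for $N\ge1$.

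Conversely, a polynomial solution of \eqref{G} of degree $N\ge1$ has leading term $X^Ne^{-iNt}(C_2,C_3)$, with $C_2,C_3$ constant. A multiple of $\psi=w^{N-2}$ realises $(C_2,0)$, and a multiple of $\psi=w^{-N-1}$ realises $(0,C_3)$. We subtract these and use induction on $N$. The solutions of degree zero are the constants of integration.

At $t=0$ the real and imaginary parts of the coefficients of $\chi$ can be chosen to produce any real polynomials $m$ and $n$. These initial values determine a polynomial solution of \eqref{mn}, which is a linear ordinary differential equation on each space $\{\deg m\le N+1,\ \deg n\le N\}$.
\end{proof}

\subsection{The classification}

We can now give the main result of the paper.

\begin{thm}\label{main}
Every polynomial solution of \eqref{ev}, of any degree, extends to all $t\in\R$. Unless it is independent of $t$, it is equivalent to one of the following, where in {\rm(a)--(c)} $X,Y$ is a canonical pair.
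\begin{itemize}
\item[\rm(a)] A nondegenerate quadratic solution \eqref{F} in the variables $(X,Y)$. Its coefficients are given by Proposition \ref{joyce}, Theorem \ref{linear} and the integrals of \eqref{z} and \eqref{r}.
\item[\rm(b)] A ruled solution, as given by Proposition \ref{ruledprop}.
\item[\rm(c)] For some $a,b\in\C^3$, the evolving paraboloid
\begin{align*}
F_0&=\tfrac12\big(X^2+Y^2-|a|^2e^{-2t}-|b|^2e^{2t}\big),\\
(F_1,F_2,F_3)&=(X+iY)e^{-t}a+(X-iY)e^{t}b+2it\,\bar a\times_\C\bar b.
\end{align*}
\item[\rm(d)] $F=\frac12(0,u_1H_1,u_2H_2,u_3H_3)$, with $u$ as in Proposition \ref{joyce} and $H_j$ as in Proposition \ref{algebras}{\rm(ii)}. The image lies in one of the SL 3-folds obtained in \cite{Joy1} by evolving a quadric.
\item[\rm(e)] $F=(f,\Gamma(X-it))$ with $\{X,f\}=1$, or $F=(f,\Gamma(Xe^{-it}))$ with $\{X,f\}=X$, where $X,f$ are real polynomials and $\Gamma:\C\to\C^3$ is a polynomial map. The image lies in the product of $\R$ with a holomorphic curve.
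\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{finite}, the constant $1$ and the components of $F(\,\cdot\,,t_0)$ generate a finite-dimensional Lie algebra $\g$. The last paragraph of the proof of that theorem applies at any $t_0$, so $\g$ does not depend on $t_0$. If $\g$ is abelian then $F_t=0$. Otherwise we go through the cases of Proposition \ref{algebras}.

\emph{Case} (iv). Write $F=f{\bf a}(t)+G(X,t)$ and $\{X,f\}=v(X)$. Then \eqref{ev} says that ${\bf a}$ is constant and $G_t=v\,G_X\times{\bf a}$. As $F_t\not\equiv0$ we have ${\bf a}\neq0$, and we may take ${\bf a}=\e$. The $\e$-component of $G$ is independent of $t$, and we absorb it into $f$. The $\C^3$-component satisfies $G_t=-ivG_X$. After an affine change of $X$ and a rescaling, $v$ is $1$ or $X$. This gives (e).

\emph{Case} (iii). Write $F=XY{\bf a}(t)+Y{\bf b}(t)+G(X,t)$. Then ${\bf a}$ is constant and ${\bf b}'={\bf a}\times{\bf b}$. If ${\bf a}$ and ${\bf b}$ are dependent, then ${\bf b}$ is constant and $F$ has the form treated in case (iv). If not, we may take ${\bf a}=\e$ and ${\bf b}=(c,\beta e^{it},0,0)$ with $\beta>0$. Replacing $(X,Y)$ by $((X+c)/\beta,\beta Y)$ puts $F$ in the form \eqref{ruled}. This gives (b).

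\emph{Case} (i), with the quadratic parts of the elements of $\g$ forming a proper subalgebra of $\mathfrak{sl}(2,\R)$. After a change of $(X,Y)$ by $\mathrm{SL}(2,\R)$, this subalgebra either lies in the span of $XY$ and $X^2$, or is spanned by $X^2+Y^2$. The first possibility is covered by case (iii). In the second,
\[
F=\tfrac12(X^2+Y^2){\bf a}+X{\bf w}_4+Y{\bf w}_5+{\bf w}_6,
\]
where ${\bf a}$ is constant and may be taken to be $\e$. The equations are ${\bf w}_4'=\e\times{\bf w}_5$, ${\bf w}_5'=-\e\times{\bf w}_4$ and ${\bf w}_6'={\bf w}_4\times{\bf w}_5$. A translation of $(X,Y)$ removes the constant $\e$-components of ${\bf w}_4$ and ${\bf w}_5$. Then ${\bf w}_4=ae^{-t}+be^t$ and ${\bf w}_5=i(ae^{-t}-be^t)$, and integrating ${\bf w}_6'$ gives (c).

\emph{The remaining cases.} Here $\g$ maps onto $\mathfrak{sl}(2,\R)$. The image of $F$ is a solution $\sum h_j{\bf w}_j$ whose components generate $\mathfrak{sl}(2,\R)$ at every time. We claim that it is nondegenerate. If the ${\bf w}_j(t_0)$ are dependent, then at $t_0$ this solution equals $f_1{\bf a}_1+f_2{\bf a}_2$, where ${\bf a}_1,{\bf a}_2$ are independent and $f_1,f_2,\{f_1,f_2\}$ is a basis of $\mathfrak{sl}(2,\R)$. At time $t_0+s$ it equals
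\[
f_1{\bf a}_1+f_2{\bf a}_2+s\{f_1,f_2\}\,{\bf a}_1\times{\bf a}_2+O(s^2),
\]
which has rank three for small $s\ne0$. This proves the claim. In case (i), Proposition \ref{normal} now gives (a). In case (ii), the coefficient of $1$ in $F$ is constant, and the proof of Proposition \ref{normal} gives (d).

All the solutions (a)--(e) are defined for every $t\in\R$.
\end{proof}

\end{document}
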